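\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remk}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\Hom}{\op{Hom}}
\newcommand{\End}{\op{End}}
\newcommand{\Ext}{\op{Ext}}
\newcommand{\Spec}{\op{Spec}}
\newcommand{\add}{\op{add}}
\newcommand{\id}{\op{id}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Dd}{\mathcal{D}}

\begin{document}
\title{The intersection homology $D$--module on a singular variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$D$--modules, intersection homology, tight closure, finite $F$--representation type}
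\subjclass[2020]{14B15, 13N10, 13A35}

\begin{abstract}
For an irreducible subvariety $Y$ of codimension $c$ in a smooth variety $X$ of
positive characteristic, Blickle proved that $\Hh^c_Y(\Oo_X)$ has exactly one
simple $\Dd_X$--submodule $\Ll(Y,X)$, and computed it by tight closure. We allow
$X$ to have arbitrary singularities away from the generic point of $Y$. We give
a necessary and sufficient condition for $\Ll(Y,X)$ to exist, and construct it
from the parameter test module of $Y$ whenever it does. We then determine the
varieties on all of whose powers it always exists. They include all quotients of
smooth varieties by finite groups, and varieties whose local cohomology has
infinite length. On strongly $F$--regular varieties existence can fail, starting
in dimension three.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth variety over a perfect field and $Y\subseteq X$ an
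irreducible closed subset of codimension $c$. The $\Dd_X$--module
$\Hh^c_Y(\Oo_X)$ has a single simple submodule $\Ll(Y,X)$, and the two coincide
off the singular locus of $Y$. Over $\mathbb{C}$ this is due to Brylinski and
Kashiwara \cite{BK81}. In characteristic $p>0$ it is the main theorem of Blickle
\cite{Bli04}, who also showed that $\Ll(Y,X)$ is generated by the parameter test
module of $Y$. His existence proof rests on Lyubeznik's theorem that local
cohomology has finite length over $\Dd_X$ \cite{Lyu97}. The length itself has
since been studied in \cite{Bit20,KMSZ18}.

Here we ask what remains true in characteristic $p$ if $X$ is singular and
$\Dd_X$ is Grothendieck's sheaf of differential operators. The closest earlier
results are again finite length theorems, which provide a simple submodule just
as in the smooth case. They cover direct summands of polynomial and power series
rings \cite{AHN17}, and graded strongly $F$--regular rings of finite
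$F$--representation type (FFRT) \cite{AHJ21}. Finite length fails for some
strongly $F$--regular rings, by the examples of \cite{SS04}, but this does not
decide whether there is a simple submodule. The finiteness theorem of
\cite{BB11} holds on singular schemes, but it concerns Cartier modules, not
$\Dd_X$--modules.

Our first result settles the question for a given pair. Let $R$ be an
$F$--finite domain, $P$ a prime of height $c$, and $A=R/P$. Write
$\overline H{}^c_P(R)$ for the image of $H^c_P(R)$ in its localization at $P$.
This is $H^c_P(R)$ itself if $R$ is Cohen--Macaulay. Write $D(M,N)$ for the
differential operators from $M$ to $N$, and put
$D^{[1]}(M,N)=\bigcup_e\Hom_R(F^e_*M,F^{e+1}_*N)$.

\begin{theorem*}
Assume that $R_P$ is regular or, more generally, strongly $F$--regular. Let
$\tau\subseteq\omega_A\subseteq H^c_P(\omega_R)_P$ be the parameter test module
of $A$. Then $\overline H{}^c_P(R)$ has a simple $D_R$--submodule if and only if
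\[
  \tau\subseteq D^{[1]}(\omega_R,\omega_R)\,\tau .
\]
This submodule is then unique, it equals $\Ll(A,R)=D(\omega_R,R)\,\tau$, and it
agrees with $H^c_P(R)$ wherever $R$ and $A$ are regular.
\end{theorem*}

The complete proof is given in Theorem \ref{thm.main} and Corollary
\ref{cor.ci}. The idea for sufficiency is this. A nonzero submodule of
$H^c_P(\omega_R)_P$ contains $h\tau$ for some $h\notin P$. A high power
$\kappa^e$ of the Cartier operator carries $h\tau$ onto $\tau$. Although
$\kappa^e$ is not a differential operator, its composite with $e$ elements of
$D^{[1]}$ is one, and the displayed inclusion says that such composites still
recover $\tau$. No finite length theorem is needed.

Next we identify the ambient spaces on which the criterion always holds. Say
that $R$ has \emph{almost FFRT} if there are $0\ne b\in R$ and a finitely
generated module $G$ such that, for every $e$, multiplication by $b^{1/p^e}$ on
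$R^{1/p^e}$ factors through a finite direct sum of copies of $G$. For a complete
local domain this means that some nonzero torsion free module has FFRT. It holds
whenever $R$ has a regular module finite extension domain, for example for the
invariants of a finite group, of any order, acting on a smooth affine variety.

\begin{theorem*}
If $R$ has almost FFRT, then $\Ll(A,R)$ exists for every $P$ as above. For an
affine variety $X=\Spec R$ over a perfect field the following are equivalent.
\begin{enumerate}
\item $R$ has almost FFRT.
\item $\Ll(Y,X^n)$ exists for all $n$ and all irreducible closed
$Y\subseteq X^n$ meeting the strongly $F$--regular locus.
\item $\Ll(\Delta,X\times X)$ exists, where $\Delta$ is the diagonal.
\end{enumerate}
If $X$ is strongly $F$--regular, they hold if and only if $R$ has FFRT.
\end{theorem*}

This goes beyond what any finite length theorem can give: in Example
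\ref{ex.length} the module $\Ll(A,R)$ exists although $H^c_P(R)$ has infinite
length. Finally, one might hope that strong $F$--regularity of $X$ is enough for
existence. It is not, even for Cartier divisors.

\begin{theorem*}
In every characteristic $p>0$ there is a strongly $F$--regular hypersurface $R$
of dimension three over an algebraically closed field, with an isolated
singularity, and a prime element $h\in R$, such that $H^1_{(h)}(R)$ has no simple
$D_R$--submodule. On strongly $F$--regular varieties of smaller dimension over
such a field, $\Ll(Y,X)$ always exists.
\end{theorem*}

The use of the summands of $F^e_*R$ to study $D_R$ originates with Smith and Van
den Bergh \cite{SVdB97}. Passing through $\Hom(F^e_*R,G)$ for a fixed module $G$
is a device of Takagi and Takahashi \cite{TT08}; see also \cite{QG23}.

Sections 2 and 3 collect what we need about operators and test modules. Section
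4 contains the existence theorems and their converse, and extends Blickle's
simplicity criteria to singular rings. The examples are in Section 5.

\section{Background on differential operators and Frobenius}

Throughout, $R$ is a noetherian $F$--finite domain of characteristic $p>0$, and
$q=p^e$. The letters $M$, $N$, $G$ denote finitely generated $R$--modules, and
$\Hom=\Hom_R$. The module $F^e_*M$ is the group $M$ with $r\in R$ acting as
$r^q$. A variety is geometrically integral and of finite type over a perfect
field $k$. Products of sets of operators, and of operators with elements, stand
for their additive spans.

Recall that $R$ is \emph{strongly $F$--regular} if for every $g\neq0$ and all
$e\gg0$ some map in $\Hom(F^e_*R,R)$ sends $g$ to $1$. Such rings are normal and
Cohen--Macaulay, and the property passes to localizations and completions. It
suffices to check it for one $e>0$ and one $g\ne0$ with $R_g$ regular
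\cite[Section 3]{HH89}. In particular it passes to products of varieties.

\subsection{Operators of Frobenius degree $j$}
For $j\in\mathbb{Z}$ put
\[
  D^{[j]}(M,N)=\bigcup_{e\gg0}\Hom(F^e_*M,F^{e+j}_*N),
\]
an increasing union of groups of additive maps $M\to N$. Degrees add under
composition. The group $D(M,N)=D^{[0]}(M,N)$ consists of the differential
operators \cite[Section 2.5]{SVdB97}, and $D_R=D(R,R)$. The Frobenius $F$ lies in
$D^{[1]}(R,R)$.

Since $F_*$ commutes with localization and local cohomology, an element
$\delta\in D^{[j]}(M,N)$ induces maps on both, compatibly with composition. On
fractions, and so on \v{C}ech complexes, the formula is
$\delta(m/f^{p^e})=\delta(m)/f^{p^{e+j}}$ for $e\gg0$. As $F^e_*M$ is finitely
generated, the operators over a localization or a completed localization $R'$ of
$R$ are the left $R'$--linear combinations of operators over $R$.

\subsection{Almost finite $F$--representation type}
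Let $\add G$ be the class of direct summands of the modules $G^n$. A module $M$
has \emph{FFRT} if all $F^e_*M$ lie in $\add G$ for a single $G$. For $b\in R$
let $F^e_*b$ be the endomorphism of $F^e_*R$ which multiplies the underlying
group by $b$.

\begin{defn}
The ring $R$ has \emph{almost FFRT} if there are $b\ne0$ and $G$ such that each
$F^e_*b$ factors through a module in $\add G$.
\end{defn}

\begin{prop}\label{prop.almost}
\begin{enumerate}
\item If a nonzero torsion free module has FFRT, then $R$ has almost FFRT. This
applies if $R$ has a regular module finite extension domain.
\item If $R$ is complete local and has almost FFRT, then some nonzero torsion
free module has FFRT.
\item If $R$ is strongly $F$--regular and has almost FFRT, then there is $n$ with
$F^e_*R\in\add F^n_*R$ for all $e$. In particular $R$ has FFRT.
\item Almost FFRT is preserved by products of affine varieties.
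\end{enumerate}
\end{prop}
\begin{proof}
(1) If $M$ is such a module, choose maps $R\to M\to R$ with composite $b\neq0$.
Then $F^e_*b$ factors through $F^e_*M$. If $B$ is a regular finite extension,
then $F^e_*B$ is projective over $B$, so it lies in $\add B$.

(2) Let $\mathcal S$ be the set of isomorphism classes of indecomposable modules
whose identity factors through some $F^e_*b$. These modules are torsion free and
lie in $\add G$, so $\mathcal S$ is finite by the Krull--Schmidt theorem. If
$M\in\mathcal S$, then every indecomposable summand of $F_*M$ is in $\mathcal S$.
Thus each member of $\mathcal S$ has FFRT.

Suppose that $\mathcal S$ is empty. Then each $F^e_*b$ lies in the radical of the
category of finitely generated modules. Choose $r$ with
$(\op{rad}\End G)^r\subseteq\mathfrak m\End G$, where $\mathfrak m$ is the maximal
ideal. Factor $F^e_*b=\alpha\beta$ through $G^n$. The matrix
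$\gamma=\beta(F^e_*b)\alpha$ has entries in $\op{rad}\End G$, so
$(F^e_*b)^{2r+1}=\alpha\gamma^r\beta$ has image in $\mathfrak mF^e_*R$. Hence
$b^{2r+1}\in\mathfrak m^{[q]}$ for all $q$, which is impossible.

(3) The identity of $R$ factors through some $F^m_*b$. So the identity of
$F^e_*R$ factors through $F^{e+m}_*b$, and $F^e_*R\in\add G$. As $R$ is
$F$--split, the classes $\add F^e_*R$ increase with $e$. The endomorphisms of $G$
that factor through $\add F^e_*R$ thus form an ascending chain of ideals, which
is constant from some $e=n$ on. For any $e$, write
$\id_{F^e_*R}=\sum\alpha_i\beta_i$ with $\beta_i\colon F^e_*R\to G$ and
$\alpha_i\colon G\to F^e_*R$. Then $\id=\sum\alpha_i(\beta_i\alpha_j)\beta_j$, and
each $\beta_i\alpha_j$ factors through $\add F^n_*R$.

(4) Since $k$ is perfect, $F^e_*(R\otimes_kR')=F^e_*R\otimes_kF^e_*R'$. Take
$b\otimes b'$ and $G\otimes_kG'$.
\end{proof}

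\section{Brief review of the parameter test module}

By \cite[Remark 13.6]{Gab04}, $R$ is a quotient of a regular $F$--finite domain
$S$. For a variety we take $S$ to be a polynomial ring. Each quotient domain $B$
of $S$ has the canonical module
$\omega_B=\Ext_S^{\op{codim}B}(B,\det\Omega_S)$, which is torsion free of rank
one. It carries the trace of Frobenius, or Cartier operator,
$\kappa\colon F_*\omega_B\to\omega_B$. We write $\omega=\omega_R$. Duality for
the Frobenius gives isomorphisms
\begin{equation}\label{eq.dual}
  F^e_*\omega\cong\Hom(F^e_*R,\omega),\qquad w\mapsto(r\mapsto\kappa^e(rw)).
\end{equation}

\emph{From now on $P$ is a prime of height $c$ such that $R_P$ is strongly
$F$--regular}, and $A=R/P$. Put
\[
  E(M)=H^c_P(M)_P .
\]
If $M$ is maximal Cohen--Macaulay, the annihilator of $P$ in $H^c_P(M)$ is
$\Ext^c_R(A,M)$. Its only associated prime is $P$, so in this case
$H^c_P(M)\subseteq E(M)$.

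Since $R_P$ is Cohen--Macaulay, $E(\omega)$ is the injective hull of its residue
field. The socle is $\Ext^c_R(A,\omega)_P=(\omega_A)_P$. By functoriality of
duality, the action of $\kappa$ on $E(\omega)$ restricts to the Cartier operator
of $\omega_A$. In particular $\kappa$ maps the socle onto itself.

The \emph{parameter test module} $\tau=\tau_{\omega_A}$ is the smallest nonzero
submodule of $\omega_A$ that is stable under $\kappa$. It exists and commutes
with localization. If $(A,\mathfrak m)$ is local of dimension $d$, it is the
annihilator of the tight closure $0^*_{H^d_{\mathfrak m}(A)}$ under the duality
pairing. If $A$ is $F$--rational, then $\tau=\omega_A$. For these facts see
\cite{Smi95,Bli04} and \cite[Section 2]{BST15}. We regard $\tau$ as a submodule
of $E(\omega)$. The first part of the next lemma is standard.

\begin{lem}\label{lem.tau}
Let $h\in R\setminus P$.
\begin{enumerate}
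\item $\kappa\tau=\tau$, and $\kappa^e(h\tau)=\tau$ for $e\gg0$.
\item For every $G$ the submodules $\Hom(F^e_*\omega,G)\,\tau$ of $E(G)$ increase
with $e$ and become constant. Their stable value $\tau(G)$ also equals
$\Hom(F^e_*\omega,G)(h\tau)$ for $e\gg0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The submodule $\kappa\tau\subseteq\tau$ is nonzero and stable, so it equals
$\tau$. Therefore
$\kappa^e(h\tau)=\kappa^{e+1}(h^p\tau)\subseteq\kappa^{e+1}(h\tau)$. This
ascending chain stops at a nonzero stable submodule of $\tau$, that is, at
$\tau$.

(2) Let $W(M)$ be the image of $\Ext^c_R(A,M)$ in $E(M)$, a finitely generated
module. We claim that $\varphi W(M)\subseteq W(N)$ for
$\varphi\in\Hom(F^e_*M,N)$. Indeed, an Ext class is a morphism $A\to M[c]$ in the
derived category, and its image in local cohomology is obtained by applying
$H^0R\Gamma_P$ and evaluating at $1$. The map $\varphi$ takes this element to the
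image of the class
\[
  A\longrightarrow F^e_*A\longrightarrow F^e_*M[c]\xrightarrow{\ \varphi\ }N[c].
\]
In particular $W(\omega)$ is stable under $\kappa$. It spans the socle, so it
contains $h'\tau$ for some $h'\notin P$. By (1) it contains $\tau$. Thus the
modules $\Hom(F^e_*\omega,G)\tau$ all lie in the noetherian module $W(G)$. They
increase because $\tau=\kappa\tau$, so they are constant from some $e=n$ on.
Finally, for $e\gg0$,
\[
  \Hom(F^e_*\omega,G)(h\tau)\supseteq
  \Hom(F^n_*\omega,G)\,\kappa^{e-n}(h\tau)=\tau(G).\qedhere
\]
\end{proof}

The following lemma takes the place of Kashiwara's equivalence at the generic
point of $Y$.

\begin{lem}\label{lem.generic}
For all $M$, $N$, $j$ and every nonzero $\eta\in E(M)$ one has
$\bigl(D^{[j]}(M,N)\,\eta\bigr)_P=E(N)$.
\end{lem}
\begin{proof}
We may replace $R$ by the completion of $R_P$. This changes neither $E(N)$ nor
its $R_P$--submodules. Now $R$ is strongly $F$--regular, and local duality gives
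$\Hom(N,\omega)=\Hom(E(N),E(\omega))$. It therefore suffices to show that no
nonzero $\varphi\colon N\to\omega$ annihilates $D^{[j]}(M,N)\eta$.

Choose $n\in N$ with $\varphi(n)\ne0$, embed $\omega$ in $R$, and define
$\iota\colon\omega\to N$ by $w\mapsto wn$. Then $\varphi\iota$ is multiplication
by some nonzero $g\in R$. Choose $e\geq j$ and a map $F^e_*R\to R$ sending $g$ to
$1$. By \eqref{eq.dual} its dual is a map $s\colon\omega\to F^e_*\omega$ with
$\kappa^egs=\id$.

By local duality for $M$ there is $\psi\colon M\to\omega$ with $\psi\eta\ne0$.
The submodule generated by $\psi\eta$ contains the socle. So after multiplying
$\psi$ by an element of $R$ we have $\kappa^{e-j}\psi\eta\neq0$. The operator
$\delta=\iota s\kappa^{e-j}\psi$ lies in $D^{[j]}(M,N)$, and
$\kappa^e\varphi\delta\eta=\kappa^{e-j}\psi\eta\ne0$.
\end{proof}

\section{The intersection homology module}

\begin{theorem}\label{thm.main}
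The following are equivalent.
\begin{enumerate}
\item[(a)] $E(R)$ has a simple $D_R$--submodule.
\item[(b)] $\overline H{}^c_P(R)$ has a simple $D_R$--submodule.
\item[(c)] $\tau\subseteq D^{[1]}(\omega,\omega)\,\tau$.
\end{enumerate}
If they hold, the simple submodule is contained in every nonzero
$D_R$--submodule of $E(R)$ and equals
\[
  \Ll(A,R)=D(\omega,R)\,\tau .
\]
It is stable under $D^{[j]}(R,R)$ for every $j$, in particular under the
Frobenius.
\end{theorem}
\begin{proof}
Let $M$ be $R$ or $\omega$. In this proof a submodule of $E(M)$ means a
$D(M,M)$--submodule. We begin with two observations.

First, every nonzero submodule localizes to $E(M)$ at $P$, by Lemma
\ref{lem.generic}. So any two nonzero submodules have nonzero intersection, and a
simple submodule is the same thing as a smallest nonzero submodule. This proves
that (a) and (b) are equivalent. It also shows that every nonzero submodule of
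$E(\omega)$ contains $h\tau$ for some $h\notin P$.

Second, let $L$ be a smallest nonzero submodule of $E(M)$, and abbreviate
$D^{[j]}=D^{[j]}(M,M)$. The submodule $D^{[-j]}L$ is nonzero by Lemma
\ref{lem.generic}, so it contains $L$. Therefore
\begin{equation}\label{eq.stable}
  D^{[j]}L\subseteq D^{[j]}D^{[-j]}L\subseteq L .
\end{equation}

Assume (c). By iteration $\tau\subseteq D^{[e]}(\omega,\omega)\tau$ for all
$e\ge0$. Let $V\subseteq E(R)$ be a nonzero submodule. Then $V'=D(R,\omega)V$ is
a nonzero submodule of $E(\omega)$, so it contains some $h\tau$ with
$h\notin P$. For $e\gg0$, Lemma \ref{lem.tau} gives
\[
  \tau\subseteq D^{[e]}(\omega,\omega)\,\kappa^e(h\tau)
      \subseteq D(\omega,\omega)(h\tau)\subseteq V' .
\]
Hence $D(\omega,R)\tau\subseteq D(\omega,R)D(R,\omega)V\subseteq V$. The left
side is nonzero by Lemma \ref{lem.generic}, so it is the smallest nonzero
submodule of $E(R)$.

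Assume (a), and let $L$ be the simple submodule. Put $L'=D(R,\omega)L\ne0$. For
each nonzero submodule $V'\subseteq E(\omega)$ we have
$L\subseteq D(\omega,R)V'$, and so $L'\subseteq V'$. Thus $L'$ is the smallest
nonzero submodule of $E(\omega)$. It contains some $h\tau$, and it is stable
under $\kappa$ by \eqref{eq.stable}. So it contains $\tau$. On the other hand
$D^{[1]}(\omega,\omega)\tau$ is a nonzero submodule, so it contains $L'$. This
proves (c). The last assertion of the theorem is \eqref{eq.stable}.
\end{proof}

We say that $\Ll(A,R)$ \emph{exists} if these conditions hold. Both sides of (c),
as well as $D(\omega,R)\tau$, commute with localization at primes containing $P$.
Existence is therefore a local question on $\Spec A$, and $\Ll(A,R)$ localizes.
On a variety we say that $\Ll(Y,X)$ exists if it does so on the affine open sets
meeting $Y$. The local modules then glue, by uniqueness.

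\begin{cor}\label{cor.ci}
Suppose that $R$ is Gorenstein, that $P$ is locally generated by a regular
sequence, and that $A$ is $F$--rational. Then $H^c_P(R)$ is $D_R$--simple.
Consequently, for arbitrary $R$, the module $\Ll(A,R)$, if it exists, agrees with
$H^c_P(R)$ wherever $R$ and $A$ are regular.
\end{cor}
\begin{proof}
We may assume that $R$ is local, that $\omega=R$ and that $P=(f_1,\dots,f_c)$.
Then $\tau=\omega_A$ is generated by the class $\eta=[1/(f_1\cdots f_c)]$.
Condition (c) holds since $\eta=(f_1\cdots f_c)^{p-1}F(\eta)$. So $\Ll(A,R)$
exists and contains all $F^e(\eta)$, and these generate $H^c_P(R)$. The last
statement follows by localizing.
\end{proof}

\subsection{Existence of $\Ll(A,R)$}

\begin{theorem}\label{thm.exist}
If $R$ has almost FFRT, then $\Ll(A,R)$ exists.
\end{theorem}
\begin{proof}
Let $b$ and $G$ be as in the definition. We show that every nonzero
$D_R$--submodule $V\subseteq E(R)$ contains $b\,D(\omega,R)\tau$.

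Choose $h\notin P$ with $h\tau\subseteq D(R,\omega)V$, and let
$\delta\in D(\omega,R)$. Take $e$ so large that
$\delta\in\Hom(F^e_*\omega,F^e_*R)$ and $\Hom(F^e_*\omega,G)(h\tau)=\tau(G)$. As
$F^e_*b$ factors through $\add G$, we can write $b\delta=\sum\alpha_i\beta_i$
with $\beta_i\colon F^e_*\omega\to G$ and $\alpha_i\colon G\to F^e_*R$. Then
\[
  b\delta\tau\subseteq\sum_i\alpha_i\tau(G)
  =\sum_i\alpha_i\Hom(F^e_*\omega,G)(h\tau)
  \subseteq D(\omega,R)(h\tau)\subseteq V .
\]

By Lemma \ref{lem.generic}, the localization of $b\,D(\omega,R)\tau$ at $P$ is
$bE(R)$. This equals $E(R)$, since $H^c_P(R/bR)_P=0$ for reasons of dimension.
So the intersection of all nonzero submodules is nonzero, and it is simple.
\end{proof}

\begin{remk}
A regular ring has almost FFRT with $b=1$ and $G=R$. If it is local, then
$\omega\cong R$ and $F^e_*R$ is free, whence
$\End(F^e_*R)\tau=RF^e(\kappa^e\tau)=RF^e(\tau)$. So $\Ll(A,R)$ is the increasing
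union of the $RF^e(\tau)$. We recover the description in \cite{Bli04} of
$\Ll(A,R)$ as the unit module with root $\tau$.
\end{remk}

\subsection{The diagonal}
We now prove that the hypothesis of Theorem \ref{thm.exist} is forced by a single
subvariety of $X\times X$.

\begin{theorem}\label{thm.diag}
Let $X=\Spec R$ be an affine variety. If $\Ll(\Delta,X\times X)$ exists, then $R$
has almost FFRT.
\end{theorem}
\begin{proof}
Let $K$ be the fraction field of $R$, let $d=\dim R$ and $T=R\otimes_kR$, and let
$I\subseteq T$ be the ideal of the diagonal. Put $E=H^d_I(T)_I$.

\emph{Step 1.} We make explicit the familiar identification of $E$ with $D_K$.
Choose a separating transcendence basis $x_1,\dots,x_d$ of $K/k$. The monomials
$x^\alpha$ with $0\le\alpha_i<q$ are a basis of $K$ over $K^q$. Let
$\Phi_q\colon K\to K^q$ be the coefficient of $(x_1\cdots x_d)^{q-1}$. The
elements $z_i=x_i\otimes1-1\otimes x_i$ are a regular system of parameters of
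$T_I$, and $T_I/(z_1^q,\dots,z_d^q)=K\otimes_{K^q}K$. So $E$ is the direct limit
of the modules $K\otimes_{K^q}K$ under multiplication by
\[
  (z_1\cdots z_d)^{q(p-1)}=\sum_{0\le\alpha_i<p}x^{q\alpha}\otimes x^{q\alpha'},
  \qquad\alpha_i'=p-1-\alpha_i .
\]
The pairing $(a,a')\mapsto\Phi_q(aa')$ is perfect, so
$a\otimes a'\mapsto a\circ\Phi_q\circ a'$ is an isomorphism
$K\otimes_{K^q}K\to\End_{K^q}(K)$. Evaluation on monomials shows that
$\sum_\alpha x^{q\alpha}\circ\Phi_{pq}\circ x^{q\alpha'}=\Phi_q$. Hence these
isomorphisms are compatible and give $E\cong D_K$.

We have $\End_{T^q}(T)=\End_{R^q}(R)\otimes_k\End_{R^q}(R)$. An element
$\delta\otimes\epsilon$ of this ring sends $a\otimes a'$ to
$\delta(a)\otimes\epsilon(a')$. On $\End_{K^q}(K)$ it therefore acts by
\[
  \theta\mapsto\delta\circ\theta\circ\epsilon^t,
\]
where $\epsilon^t$ is the adjoint of $\epsilon$ for the pairing above.

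Use $dx_1\wedge\dots\wedge dx_d$ to identify $\omega$ with a fractional ideal of
$K$. The formula for the Cartier operator reads $\kappa^e(w)=\Phi_q(w)^{1/q}$. By
\eqref{eq.dual}, an element $w\in K$ lies in $\omega$ if and only if
$\kappa^e(Rw)\subseteq\omega$. Since
$\kappa^e(r\,\epsilon^t(w))=\kappa^e(\epsilon(r)w)$, it follows that
$\epsilon^t\in D(\omega,\omega)$.

\emph{Step 2.} Let $L\subseteq D_K$ be the simple $D_T$--submodule. For each
nonzero two-sided ideal $J$ of $D_R$, the group $J\cdot D(\omega,R)$ is a nonzero
$D_T$--submodule of $D_K$ by Step 1. It contains $L$ by Theorem \ref{thm.main}.
Fix $0\neq w\in\omega$. Multiplication by $w$ is a unit of $D_K$ and lies in
$D(R,\omega)$, so $0\neq Lw\subseteq J$. Hence the intersection $J_0$ of all
nonzero two-sided ideals of $D_R$ is nonzero. A nonzero element of least order in
$J_0$ commutes with $R$, so it is an element $b\in R$.

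\emph{Step 3.} The group $D^{[1]}(R,R)\,b\,D^{[-1]}(R,R)$ is a two-sided ideal of
$D_R$. It is nonzero, as it contains $F\circ b\circ\varphi$ for any nonzero
$\varphi\in\Hom(F_*R,R)$. Therefore it contains $b$, say
\[
  b=\sum_i\alpha_i\circ b\circ\beta_i .
\]
For all $e$ at least some $e_0$, the $\beta_i$ are linear maps
$F^{e+1}_*R\to F^e_*R$ and the $\alpha_i$ are linear maps
$F^e_*R\to F^{e+1}_*R$. So $F^{e+1}_*b$ factors through a direct sum of copies of
the map $F^e_*b$. By induction every $F^e_*b$ factors through $\add G$, where
$G=\bigoplus_{e\le e_0}F^e_*R$.
\end{proof}

This completes the proof of the second theorem of the introduction. There, (1)
implies (2) by Proposition \ref{prop.almost}(4) and Theorem \ref{thm.exist}; (2)
implies (3) because $\Delta$ meets the smooth locus; and (3) implies (1) by
Theorem \ref{thm.diag}. Its last sentence follows from parts (1) and (3) of
Proposition \ref{prop.almost}.

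\subsection{Simplicity criteria for $H^c_P(R)$}
Let $R$ be strongly $F$--regular with FFRT. Using Proposition
\ref{prop.almost}(3), fix $G=F^n_*R$ such that $F^e_*R\in\add G$ for all $e$. As
$G$ is maximal Cohen--Macaulay, $\Ext^c_R(A,G)$ is the annihilator of $P$ in
$H^c_P(G)\subseteq E(G)$.

\begin{theorem}\label{thm.simple}
In this situation $H^c_P(R)$ is $D_R$--simple if and only if, for some $e$,
\[
  \Hom(F^e_*G,G)\,\Ext^c_R(A,G)\subseteq\tau(G).
\]
\end{theorem}
\begin{proof}
By Theorems \ref{thm.main} and \ref{thm.exist}, simplicity means that
$H^c_P(R)=D(\omega,R)\tau$. Suppose this holds. Since
$H^c_P(G)=F^n_*H^c_P(R)$, the finitely generated module $\Ext^c_R(A,G)$ lies in
$\Hom(F^{n+e}_*\omega,F^e_*G)\tau$ for large $e$. So $\Hom(F^e_*G,G)$ maps it
into $\tau(G)$.

Conversely, assume the inclusion and let $\eta\in H^c_P(R)$. Choose $m$ with
$P^{[p^m]}\eta=0$ and $\tau(G)=\Hom(F^{m+e}_*\omega,G)\tau$. Then
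$\Hom(F^m_*R,G)\eta\subseteq\Ext^c_R(A,G)$. Since $F^m_*R\in\add G$, we have
\[
  \Hom(F^{m+e}_*R,G)\,\eta=\Hom(F^e_*G,G)\Hom(F^m_*R,G)\,\eta\subseteq\tau(G).
\]
Since $F^{m+e}_*R\in\add G$, it follows that
$\eta\in\Hom(G,F^{m+e}_*R)\,\tau(G)\subseteq D(\omega,R)\tau$.
\end{proof}

For $R$ regular local one can take $G=R$. The condition then reads
$\kappa^e\omega_A\subseteq\tau$, which is Matlis dual to Blickle's condition that
$0^*_{H^d_{\mathfrak m}(A)}$ be $F$--nilpotent. For singular $R$, simplicity no
longer depends on $A$ alone, as the next example shows.

\begin{example}
Let $p$ be odd. Grade $S=k[x,y]$ by $\mathbb{Z}/4$ with $\deg x=1$ and
$\deg y=-1$, and let $R=S_0=k[x^4,xy,y^4]$. For $g=x^2-y^2$ and $P=gS\cap R$, the
ring $A=k[xy]$ is regular. The module $H^1_P(R)$ is the degree zero part of
$S_g/S$. Operators on $R$ extend to $S$, because $S$ is normal and is \'etale
over $R$ off the origin. So the natural map $H^1_P(R)\to H^2_{(x-y,\,x+y)}(S)$ is
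$D_R$--linear. It is nonzero on $g^{-2}$, and it is not injective since its
target is supported at the origin. Thus $H^1_P(R)$ is not simple.
\end{example}

\section{Examples}

We use the following form of the theorem of Bernstein, Gelfand and Gelfand
\cite{BGG72}. Symbols are used in the same way in \cite{Mal22} to rule out FFRT.

\begin{lem}\label{lem.bgg}
Let $f\in k[x,y,z]$ define a smooth plane cubic $C$. Then $k[x,y,z]/(f)$ has no
nonzero homogeneous differential operator of negative degree.
\end{lem}
\begin{proof}
An operator of degree $-m<0$ induces differential operators
$\Oo_C(n)\to\Oo_C(n-m)$ for all $n$. If one of them is nonzero, of order $l$,
its symbol is a nonzero section of $T_C^{\otimes l}(-m)$. But this line bundle
has degree $-3m$.
\end{proof}

\begin{example}\label{ex.length}
Let $p$ be odd, let $f$ be as in the lemma, and put
$B=k[x,y,z,s,t]/(t^2-sf^2)$. The prime $Q=(f,t)$ is $D_B$--stable. Indeed, over
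the \'etale extension $B_s[\sqrt s]$ it becomes the sum of the two minimal
primes, and differential operators preserve the minimal primes of a reduced ring.
As $B/Q=k[x,y,z]/(f)\otimes_kk[s]$, the lemma shows that the infinitely many
ideals $Q+(x,y,z)^n$ are $D_B$--stable. Thus for the polynomial ring $R=B[w]$ the
module $H^1_{(w)}(R)=B\otimes_kH^1_{(w)}(k[w])$ has infinite length over $D_R$.
It still has a unique simple submodule by Theorem \ref{thm.exist}, since $R$ is
Cohen--Macaulay and its normalization $k[x,y,z,t/f,w]$ is regular.
\end{example}

\subsection{Hypersurfaces on which $\Ll(Y,X)$ does not exist}
Let $S$ be a polynomial ring over $k$, let $0\neq f\in S$, and consider
\[
  R=S[u,v]/(uv-f)=\bigoplus_{a\ge0}Su^a\oplus\bigoplus_{a\ge1}f^aSu^{-a}
  \subseteq S[u^{\pm1}]=R_u .
\]
Let $\kappa_S$ be the Cartier operator of $S\cong\omega_S$. Define
$\Phi(su^a)=\kappa_S(s)u^{a/p}$ if $p\mid a$, and $\Phi(su^a)=0$ otherwise. This
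map preserves $R$, so $\Phi\in\Hom(F_*R,R)$. There are $s\in S$ and $e>0$ with
$\Phi^e(suv)=\kappa_S^e(sf)=1$. As $R_u$ is regular, $R$ is strongly
$F$--regular.

Let $\delta\in D_R$ be $R^q$--linear. For $a\geq1$ and $s\in S$, let
$\delta_a(s)$ be the coefficient of $u^{-1}$ in $\delta(su^{-a})$. Since $\delta$
preserves $R$,
\begin{equation}\label{eq.coef}
  \delta_a\colon S\to S\ \text{ is $S^q$--linear, and }\
  \delta_a(f^aS)\subseteq fS .
\end{equation}
We first give a four dimensional example, which works over every perfect field
and has normal $Y$.

\begin{prop}
If $f\in S=k[x,y,z]$ defines a smooth plane cubic, then $H^1_{(u)}(R)=R_u/R$ has
no simple $D_R$--submodule.
\end{prop}
\begin{proof}
Suppose $L$ is one. Both $R$ and $R/uR=(S/fS)[v]$ become regular on inverting
$x$. By Corollary \ref{cor.ci}, $x^n/u\in L$ for some $n$. The nonzero element
$x^{n+1}/u$ generates $L$, so $\delta(x^{n+1}/u)\equiv x^n/u$ modulo $R$ for some
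$\delta\in D_R$. By \eqref{eq.coef}, $\delta_1$ induces a differential operator
on $S/fS$. It takes $x^{n+1}$ to $x^n$, so its component of degree $-1$ is
nonzero. This contradicts Lemma \ref{lem.bgg}.
\end{proof}

For dimension three, assume that $k$ is not algebraic over $\mathbb{F}_p$. Choose
distinct $\lambda_1,\dots,\lambda_5\in k$ such that the cross ratio of the first
four is transcendental over $\mathbb{F}_p$. Put $S=k[x,y]$ with its standard
grading, $\ell_i=x-\lambda_iy$, and $f=\ell_1\cdots\ell_5$.

\begin{lem}\label{lem.five}
Let $a\ge1$ and let $T\colon S_{3a}\to S_2$ be $k$--linear with
$T(\ell_i^aS_{2a})\subseteq\ell_iS_1$ for all $i$. Then $T=0$.
\end{lem}
\begin{proof}
Suppose $T\neq0$. Set $y=1$, so that forms become polynomials in $x$. The
functional $\theta_i(s)=\op{Res}_{\lambda_i}T(s)\,dx/f$ depends only on $s$
modulo $(x-\lambda_i)^a$. Hence $\theta_i(s)=\op{Res}_{\lambda_i}s\rho_i\,dx$,
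where $\rho_i$ is a linear combination of
$(x-\lambda_i)^{-1},\dots,(x-\lambda_i)^{-a}$. Some $\rho_i$ is nonzero, as a
nonzero polynomial of degree at most two cannot have five roots.

The forms $T(s)\,dx/f$ and $xT(s)\,dx/f$ have no pole at infinity. By the residue
theorem $\sum\theta_i=\sum\lambda_i\theta_i=0$. So if $\rho$ is $\sum\rho_i$ or
$\sum\lambda_i\rho_i$, then $\op{Res}_\infty s\rho\,dx=0$ whenever
$\deg s\le3a$. Thus $\rho$ vanishes at infinity to order at least $3a+2$. It
follows that
\[
  g_0=f^a\sum\rho_i\neq0\qquad\text{and}\qquad g_1=f^a\sum\lambda_i\rho_i
\]
are polynomials of degree at most $2a-2$. By construction $(x-\lambda_i)^a$
divides $g_1-\lambda_ig_0$.

The function $\varphi=g_1/g_0$ is not constant, for otherwise $(x-\lambda_i)^a$
would divide $g_0$ for at least four indices $i$. Let $n$ be its degree, and let
$m_i$ be the order of $g=\gcd(g_0,g_1)$ at $\lambda_i$. Then
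$n\le2a-2-\sum m_i$. The order $n_i$ of $(g_1-\lambda_ig_0)/g$ at $\lambda_i$
satisfies $a-m_i\le n_i\le n$. Therefore
\[
  n_i+n_j\ge n+2\quad(i\ne j),\qquad\text{and so}\quad n_i\ge2 .
\]
In particular $\varphi(\lambda_i)=\lambda_i$, with ramification index $n_i$.

Write $\varphi=\psi^{p^r}$ with $\psi\in k(x)$ separable. Then $\psi$ has degree
$n'=n/p^r$ and ramification index $n_i'=n_i/p^r$ at $\lambda_i$, and
$n_i'+n_j'\ge n'+1$ for $i\neq j$. The Riemann--Hurwitz formula gives
\[
  \sum_{i=1}^5(n_i'-1)\le2n'-2 .
\]
Any four of the summands already add up to at least $2n'-2$, so the remaining one
is zero. Hence all $n_i'$ equal $1$, which forces $n'=1$ and $p^r=n_i\geq2$. Thus
$\psi$ is an automorphism of $\mathbb{P}^1$ with
$\psi(\lambda_i)=\lambda_i^{1/p^r}$, where $r\geq1$. The cross ratio $\mu$ of the
first four points then satisfies $\mu^{p^r}=\mu$, a contradiction.
\end{proof}

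\begin{theorem}\label{thm.three}
Let $R=k[x,y,u,v]/(uv-\ell_1\cdots\ell_5)$ and $h=u-y^3$. Then $R$ is strongly
$F$--regular with an isolated singularity, $h$ is prime, and
$H^1_{(h)}(R)=R_h/R$ has no simple $D_R$--submodule.
\end{theorem}
\begin{proof}
Strong $F$--regularity was shown above, and the singularity is isolated because
$f$ is reduced. The ring $A=R/hR=k[x,y,v]/(vy^3-f)$ is a domain, and $R_x$ and
$A_x$ are regular.

Suppose that $L$ is a simple submodule. By Corollary \ref{cor.ci} it contains
$x^{q-1}y^2/h$ for large $q$. By Theorem \ref{thm.main} it is stable under
$\Phi$. Since $h^{q-1}=\sum_{l=0}^{q-1}u^ly^{3(q-1-l)}$, it contains
\[
  \Phi^e(x^{q-1}y^2/h)=\Phi^e(x^{q-1}y^2h^{q-1})/h
  =\kappa_S^e(x^{q-1}y^{3q-1})/h=y^2/h .
\]
So the nonzero element $xy^2/h$ generates $L$, and there are $\delta\in D_R$ and
$r\in R$ with $\delta(xy^2/h)=y^2/h+r$.

Choose $q$ such that $\delta$ is $R^q$--linear. In the fraction field, multiply
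the last equation by $(1-y^3/u)^q$, which commutes with $\delta$. As
$(1-y^3/u)^q/h=\sum_{a=1}^qy^{3a-3}u^{-a}$, we obtain
\[
  \sum_{a=1}^q\delta(xy^{3a-1}u^{-a})
  =\sum_{a=1}^qy^{3a-1}u^{-a}+r-ry^{3q}u^{-q}.
\]
Compare the components in $S_2u^{-1}$. The term $r$ contributes nothing because
its coefficient of $u^{-1}$ lies in $fS$, and the last term contributes nothing
because $3q>2$. So $\sum_aT_a(xy^{3a-1})=y^2$, where $T_a\colon S_{3a}\to S_2$ is
$\delta_a$ followed by the projection to degree two. In particular some $T_a$ is
nonzero.

If $s\in\ell_i^aS$, then $(f/\ell_i)^{qa}s\in f^aS$. By \eqref{eq.coef} we get
$(f/\ell_i)^{qa}\delta_a(s)\in fS$, so $\ell_i$ divides $\delta_a(s)$ and each of
its homogeneous components. Hence every $T_a$ is zero by Lemma \ref{lem.five}, a
contradiction.
\end{proof}

The dimension in Theorem \ref{thm.three} cannot be lowered.

\begin{prop}
Let $X$ be a strongly $F$--regular variety of dimension at most two over an
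algebraically closed field. Then $\Ll(Y,X)$ exists for every irreducible closed
$Y\subseteq X$.
\end{prop}
\begin{proof}
We may assume that $X=\Spec R$ is a surface, since normal curves are smooth. By
\cite{LMM21}, the completion $\widehat R$ at each of the finitely many singular
points is the ring of invariants of a finite linearly reductive group scheme
acting on $k[[x,y]]$. In particular it has a regular module finite extension
domain. Proposition \ref{prop.almost} gives
$F^{e+1}_*\widehat R\in\add F^e_*\widehat R$ for $e\gg0$. At regular points this
holds for all $e$. The condition $M\in\add G$ says that composition
$\Hom(G,M)\otimes\Hom(M,G)\to\End M$ is surjective, so it can be checked on
completions. Thus $F^{e+1}_*R\in\add F^e_*R$ for large $e$. So $R$ has FFRT, and
Theorem \ref{thm.exist} applies.
\end{proof}

Two points are left open. Our converse uses $X\times X$, and we do not know
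whether the existence of $\Ll(Y,X)$ for all $Y$ in $X$ itself implies almost
FFRT. Also, Theorem \ref{thm.three} needs a transcendental parameter, so over
$\overline{\mathbb{F}}_p$ we have only shown that the least dimension of a
strongly $F$--regular counterexample is three or four.

\begin{thebibliography}{KMSZ18}

\bibitem[AHJ+21]{AHJ21}
J.~\`Alvarez Montaner, D.~J. Hern\'andez, J.~Jeffries, L.~N\'u\~nez-Betancourt,
P.~Teixeira, and E.~E. Witt, \emph{Bernstein's inequality and holonomicity for
certain singular rings}, arXiv:2103.02986.

\bibitem[AHN17]{AHN17}
J.~\`Alvarez Montaner, C.~Huneke, and L.~N\'u\~nez-Betancourt, \emph{$D$-modules,
Bernstein--Sato polynomials and $F$-invariants of direct summands}, Adv. Math.
\textbf{321} (2017), 298--325.

\bibitem[BB11]{BB11}
M.~Blickle and G.~B\"ockle, \emph{Cartier modules: finiteness results}, J. Reine
Angew. Math. \textbf{661} (2011), 85--123.

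\bibitem[BGG72]{BGG72}
I.~N. Bernstein, I.~M. Gelfand, and S.~I. Gelfand, \emph{Differential operators
on a cubic cone}, Uspehi Mat. Nauk \textbf{27} (1972), no.~1, 185--190.

\bibitem[Bit20]{Bit20}
T.~Bitoun, \emph{Length of local cohomology in positive characteristic and
ordinarity}, Int. Math. Res. Not. (2020), no.~7, 1921--1932.

\bibitem[BK81]{BK81}
J.-L. Brylinski and M.~Kashiwara, \emph{Kazhdan--Lusztig conjecture and holonomic
systems}, Invent. Math. \textbf{64} (1981), 387--410.

\bibitem[Bli04]{Bli04}
M.~Blickle, \emph{The intersection homology $D$-module in finite characteristic},
Math. Ann. \textbf{328} (2004), 425--450.

\bibitem[BST15]{BST15}
M.~Blickle, K.~Schwede, and K.~Tucker, \emph{$F$-singularities via alterations},
Amer. J. Math. \textbf{137} (2015), 61--109.

\bibitem[Gab04]{Gab04}
O.~Gabber, \emph{Notes on some $t$-structures}, Geometric aspects of Dwork
theory, de Gruyter, Berlin, 2004, pp.~711--734.

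\bibitem[HH89]{HH89}
M.~Hochster and C.~Huneke, \emph{Tight closure and strong $F$-regularity}, M\'em.
Soc. Math. France (N.S.) (1989), no.~38, 119--133.

\bibitem[KMSZ18]{KMSZ18}
M.~Katzman, L.~Ma, I.~Smirnov, and W.~Zhang, \emph{$D$-module and $F$-module
length of local cohomology modules}, Trans. Amer. Math. Soc. \textbf{370} (2018),
8551--8580.

\bibitem[LMM21]{LMM21}
C.~Liedtke, G.~Martin, and Y.~Matsumoto, \emph{Linearly reductive quotient
singularities}, arXiv:2102.01067.

\bibitem[Lyu97]{Lyu97}
G.~Lyubeznik, \emph{$F$-modules: applications to local cohomology and $D$-modules
in characteristic $p>0$}, J. Reine Angew. Math. \textbf{491} (1997), 65--130.

\bibitem[Mal22]{Mal22}
D.~Mallory, \emph{Finite $F$-representation type for homogeneous coordinate rings
of non-Fano varieties}, arXiv:2207.08966.

\bibitem[QG23]{QG23}
E.~Quinlan-Gallego, \emph{A formalism of $F$-modules for rings with complete
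local finite $F$-representation type}, arXiv:2303.02705.

\bibitem[Smi95]{Smi95}
K.~E. Smith, \emph{Test ideals in local rings}, Trans. Amer. Math. Soc.
\textbf{347} (1995), 3453--3472.

\bibitem[SS04]{SS04}
A.~K. Singh and I.~Swanson, \emph{Associated primes of local cohomology modules
and of Frobenius powers}, Int. Math. Res. Not. (2004), no.~33, 1703--1733.

\bibitem[SVdB97]{SVdB97}
K.~E. Smith and M.~Van den Bergh, \emph{Simplicity of rings of differential
operators in prime characteristic}, Proc. London Math. Soc. (3) \textbf{75}
(1997), 32--62.

\bibitem[TT08]{TT08}
S.~Takagi and R.~Takahashi, \emph{$D$-modules over rings with finite
$F$-representation type}, Math. Res. Lett. \textbf{15} (2008), 563--581.

\end{thebibliography}
\end{document}
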